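\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GamL}{\Gamma\mathrm L}
\newcommand{\wt}{\widetilde}

\title[Exceptional maps with solvable monodromy]{Rank-one characters and the classification of exceptional rational functions with solvable monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indecomposable exceptional rational functions with solvable
monodromy group over every finite field, with no restriction on the degree,
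the characteristic or the ramification. The degree of such a function is a
prime power $\ell^r$. Polynomials aside, if $r\leqslant2$ then the Galois
closure has genus at most one or the degree is $9$, $25$ or $121$. If
$r\geqslant3$, the function is equivalent to a polynomial whose degree is a
power of the characteristic, or it belongs to a new family of degree $81$ in
characteristic $2$. This family comes from multiplication by $3$ on
supersingular Jacobians of dimension two. We give its normal form, the exact
identifications among its parameters, and its class count.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$ have characteristic $p$. A function $f\in k(X)$ is
\emph{exceptional} if it is bijective on $\PP^1(\F_{q^m})$ for infinitely many
$m$. We write $f\sim_kg$, and speak of \emph{$k$-M\"obius equivalence}, if
$f=\mu\circ g\circ\eta$ with $\mu,\eta\in\PGL_2(k)$. A composite is exceptional
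exactly when its factors are, and an inseparable indecomposable function is
equivalent to $X^p$; see \cite[\S\S1--2]{DZ}. So it suffices to classify
separable functions that are indecomposable over $k$.

Degrees three and four were settled in \cite{FM,Hou,DZ}, and Ding--Zieve
\cite{DZ} also treated the indecomposable functions of degrees $8$, $32$ and
$128$. Tang and Fan \cite{TF} classified degree five. All their maps have a
Galois closure of genus zero or one, and Fan has since studied these two
classes in arbitrary degree \cite{Fan0,Fan1}. Exceptional polynomials are
classified in \cite{FanP,Pol}, which complete the affine case begun by
Guralnick--M\"uller \cite{GM}. In characteristic zero, the analogous problem was
solved by Guralnick--M\"uller--Saxl \cite{GMS}, whose branch-cycle arguments
require tame ramification. Each of these results prescribes the degree, the
genus of the Galois closure, or the kind of ramification.

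We prescribe none of these, and assume only that the geometric monodromy group
$G$ is solvable. This is automatic in degree five, and in every prime degree,
because a nonsolvable transitive group of prime degree is doubly transitive. If
$f$ is indecomposable and $G$ is solvable, then $\deg f=\ell^r$ for a prime
$\ell$, and $G=\F_\ell^r\rtimes H$ with $H\leq\GL_r(\ell)$.

One of the families in the answer appears to be new. For $p=2$, $b\in k$ and
$\delta\in k^\times$, put
\[
 B:=X^5+b^2X+\delta,\qquad M:=X^2+b,\qquad
 S:=\frac{\delta M}{B},\qquad T:=\frac{\delta X+bM^2}{B},
\]
and define
\begin{equation}
\label{eq:K}
 \mathcal K_{b,\delta}:=X+\frac{\bigl(bX+MT+S(X+T)\bigr)^2}{\delta}
 +\frac{\bigl(S^2+bT^2+T^4\bigr)^4}{\delta^3}.
\end{equation}
Subscripts on $C_m$, $D_m$, $Q_8$, $SD_{16}$ and $F_{20}$ denote group orders.

\begin{thm}[Solvable monodromy in every degree]
\label{main}
Let $f\in k(X)$ be separable, indecomposable and exceptional, of degree
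$n=\ell^r$, with solvable geometric monodromy group. Then one of the following
holds.
\begin{enumerate}
\item[\textup{(A)}] $r\leqslant2$, and the Galois closure of $f$ has genus $0$
or $1$.
\item[\textup{(B)}] $\ell=p$, and $f$ is $k$-M\"obius equivalent to a
polynomial.
\item[\textup{(C)}] $r=2$, and $n$ and the subgroup $H^\circ$ of $H$ generated
by reflections are as follows:
\[
\begin{array}{c|c|c|c}
 n&9&25&121\\ \hline
 H^\circ&D_8&S_3,\ D_{12}\text{ or }C_4\circ D_8&\GL_2(3)
\end{array}
\]
\item[\textup{(D)}] $p=2$, $n=81$, and $f\sim_k\mathcal K_{b,\delta}$ for some
$b\in k$ and $\delta\in k^\times$.
\end{enumerate}
\end{thm}

In particular, for odd $q$ and $r\geqslant3$ only polynomials of degree $p^r$
occur. The next theorem describes family (D) completely.

\begin{thm}[The family of degree $81$]
\label{thm:81}
Let $p=2$, $b\in k$ and $\delta\in k^\times$.
\begin{enumerate}
\item The function $\mathcal K_{b,\delta}$ has degree $81$, is indecomposable
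over $\bar k$, and has geometric monodromy group $\F_3^4\rtimes2^{1+4}_-$.
\item It is exceptional if and only if $X^5+b^2X+\delta$ has no root in $k$.
\item $\mathcal K_{b,\delta}\sim_k\mathcal K_{b',\delta'}$ if and only if
$(b',\delta')=(\lambda^2b,\lambda^5\delta)$ with $\lambda\in k^\times$.
\item The number $N_{\mathrm D}$ of exceptional classes is given by
\[
\begin{array}{c|c|c|c}
 q\bmod5&\pm2&-1&1\\ \hline
 N_{\mathrm D}&(q+1)/3&2(q+1)/5&2(q-1)/5+4
\end{array}
\]
\end{enumerate}
\end{thm}

Thus (D) occurs over every finite field of characteristic $2$. Over $\F_2$ its
only class is that of $\mathcal K_{1,1}$.

\begin{cor}[Permutations of large fields]
Let $f\in k(X)$ be separable of degree $n\geqslant2$ with solvable geometric
monodromy group. If $\sqrt q>2(n-2)^2+1$, then $f$ permutes $\PP^1(k)$ if and
only if it is a composite of exceptional maps of types
\textup{(A)}--\textup{(D)}.
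\end{cor}

\begin{proof}
In this range a permutation is exceptional \cite[Lemma~1.6]{DZ}. The monodromy
groups of the factors of $f$ are subquotients of that of $f$, so
Theorem~\ref{main} applies to the indecomposable factors. The converse is
clear.
\end{proof}

Normal forms for (A) and (B) are the subject of \cite{TF,Fan0,Fan1,FanP,Pol},
and we add nothing to them. The groups in (C) already appear in \cite{GMS};
there we determine the degree and the reflection group, but not normal forms.
Our contribution is the completeness of the list, with wild ramification
allowed, together with family (D). We do not remove the solvability hypothesis.
Exceptional functions with nonsolvable monodromy exist \cite{GMS,DZ2}, and we
leave open whether any indecomposable one has prime-power degree.

The proof writes the permutation character of $G$ as a sum of characters
induced from rank one, each of which must have no cohomology. Constraining
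monodromy through the cohomology of the Galois closure is an idea of Guralnick
\cite{Gur}; compare \cite{GM}. Inertia groups containing translations, and
imprimitive linear groups, are then handled by comparing the ramification of
two characters. For primitive linear groups we use the regular-orbit theorems
of Yang \cite{Yang} and Holt--Yang \cite{HY}. The latter rests on a computer
calculation, and it is the only such input.

\section{Monodromy reduction and rank-one characters}
\label{sec:monodromy}

Until the end of Section~\ref{sec:primitive}, $f$ is as in Theorem~\ref{main}.
Its arithmetic monodromy group $A$ is primitive, and $A/G$ is cyclic, so $A$ is
solvable. Hence $A=V\rtimes A_0$ and $G=V\rtimes H$, where $V=\F_\ell^r$ and
$A_0\leq\GL(V)$ is irreducible. Moreover $A_0=\langle H,\Phi\rangle$ with $\Phi$
a lift of Frobenius, and $H\supseteq[A_0,A_0]$. Put $U:=V^*$; the group $A$ acts
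on $U$ through linear parts. By Cohen's criterion \cite[Lemma~2.4]{DZ},
exceptionality means that $\Phi$ stabilizes no $H$-orbit on $V\setminus\{0\}$.
Equivalently,
\begin{equation}
\label{eq:exc}
 \text{no element of }\Phi H\text{ has the eigenvalue }1.
\end{equation}
So no element of $\Phi H$ stabilizes a nonzero orbit, on $V$ or on $U$, of a
subgroup of $H$. If $r\leqslant2$, then $\ell\nmid|H|$. Indeed
$O_\ell(H)=1$, so otherwise $H$ would contain the transitive group
$\SL_2(\ell)$.

All curves are taken over $\bar k$. Let $Z$ be the Galois closure of $f$, and
put $W:=Z/V$ and $Y:=Z/G$. Then $f$ is the map $Z/H\to Y$. For $\chi\in U$ put
\[
 W_\chi:=W/H_\chi,\qquad d(\chi):=\dim_{\F_\ell}U^{H_\chi},\qquad
 \wt\chi(g):=\chi(g(0))\quad(g\in VH_\chi).
\]
The map $\wt\chi$ is a homomorphism to $\F_\ell$, so it is a character of the
function field of $W_\chi$.

For a curve $\mathcal C$, let $H^1(\mathcal C)$ be its \'etale cohomology with
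coefficients in an algebraically closed field of characteristic zero. A finite
group of automorphisms has a rational character on it. For a character $\alpha$
of order dividing $\ell$ of the function field of $\mathcal C$, let $h(\alpha)$
be its multiplicity in $H^1$ of a Galois cover through which it factors. Such
multiplicities are invariant under induction. One has $h(0)=2g(\mathcal C)$, and
\[
 h(\alpha)=2g(\mathcal C)-2+\deg\operatorname{cond}(\alpha)\qquad(\alpha\ne0);
\]
see \cite[Chapter~VI, \S4]{Serre}.

\begin{lem}
\label{lem:dichotomy}
Every nonzero $\chi\in U$ has $h(\wt\chi)=0$. Thus either $W_\chi$ has genus $1$
and $\wt\chi$ is unramified, or $W_\chi$ has genus $0$. In the second case
$\wt\chi$ ramifies at exactly two points if $\ell\ne p$, and at exactly one
point, with break $1$, if $\ell=p$.
\end{lem}

\begin{proof}
The permutation character of $G$ on $V$ is
$\sum_{\chi\in U/H}\operatorname{Ind}_{VH_\chi}^G\wt\chi$. Hence
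$0=2g(Z/H)=\sum_{\chi\in U/H}h(\wt\chi)$.
\end{proof}

We call $\chi$ \emph{elliptic} in the first case and \emph{rational} in the
second. If $H=1$, then $Z=\PP^1$. We assume from now on that $H\ne1$, so that
$U^H=0$ and $V^H=0$.

An element $g\in G$ has no fixed point on the affine space $V$ exactly when
$\chi(g(0))\ne0$ for some $\chi\in U^g$. Call $y\in Y$ \emph{special} if its
inertia groups contain such an element. The characters $\wt\chi$ can ramify only
above special points.

\begin{lem}
There is at most one special point.
\end{lem}

\begin{proof}
An inertia orbit of size prime to $\ell$ would have a fixed barycentre. So all
ramification indices of $f$ above a special point are divisible by $\ell$. If
$\ell=p$, two such points contribute at least $2n$ to a different of degree
$2n-2$. If $\ell\ne p$ and $y_1\ne y_2$ are special, a function with divisor
$y_1-y_2$ becomes an $\ell$-th power on $Z/H$. All these $\ell$-th roots
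together generate a Frobenius-stable abelian subcover of $f$. By
indecomposability this subcover is $f$, whence $H=1$.
\end{proof}

Suppose that there is a special point. It is then $k$-rational. Fix $z\in Z$
above it, with inertia group $I$. A Frobenius lift in the decomposition group
has a unique fixed point on $V$, by \eqref{eq:exc}. After translating $z$ we may
therefore assume that this lift is $\Phi$. Put
\[
 R:=\{\chi\in U:\wt\chi|_{I_\chi}\ne0\},
\]
and put $R:=\varnothing$ if there is no special point. The set $R$ is
$\Phi$-stable. The points of $W_\chi$ above the special point correspond to the
$I$-orbits on $H\chi$, and $\wt\chi$ ramifies at those contained in $R$. So
\begin{equation}
\label{eq:fusion}
 \text{a rational $H$-orbit meets $R$ in }
 \begin{cases}
 \text{one $I$-orbit}&\text{if }\ell=p,\\
 \text{two $I$-orbits}&\text{if }\ell\ne p,
 \end{cases}
\end{equation}
and an elliptic orbit does not meet $R$.

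\begin{lem}
\label{lem:tame}
Suppose that $\ell\ne p$ and $R\ne\varnothing$. Write
$I=J\rtimes\langle g\rangle$, where $\ell\nmid|J|$ and $g$ is an $\ell$-element,
and put $c:=g(0)$. Then $J\leq H$, the element $g$ has no fixed point, and
$\ell\ne2$. If $\ell=3$, then the linear parts of $I$ fix $c$, and $\Phi c=-c$.
\end{lem}

\begin{proof}
The fixed points of $J$ form a nonempty $\Phi$-stable affine subspace. It
contains a fixed point of $\Phi$, which must be $0$. So $J\leq H$ and
$c\in V^J$. A fixed point of $g$ would have an $I$-orbit of size prime to
$\ell$. Let $1+\nu$ be the linear part of $g$. Since
$\Phi g\Phi^{-1}\in g^qJ$, the eigenvalues of $\Phi$ on the span of
$c,\nu c,\nu^2c,\dots$ are $q,q^2,\dots,q^j$, where $j$ is the dimension of the
span. By \eqref{eq:exc}, $1\leqslant j<\ell-1$. For $\ell=3$ this gives
$\nu c=0$ and $q\equiv-1\pmod3$.
\end{proof}

Call $\chi\ne0$ \emph{good} if every element of $VH_\chi$ that lies in an
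inertia group has a fixed point on $V$. If $R=\varnothing$, every nonzero vector
is good. If $Z\to W$ is unramified, then $\chi$ is good whenever
$H^1(\langle x\rangle,V)=0$ for all $x\in H_\chi$. This holds if
$\ell\nmid|H_\chi|$. By the normal basis theorem, it also holds if $H$ is
semilinear over a field and the linear elements of $H_\chi$ form an
$\ell'$-group.

\begin{lem}[Elliptic vectors]
\label{lem:ellipt}
Suppose that $Z\to W$ is unramified.
\begin{enumerate}
\item A good vector $\chi$ is elliptic and has $d(\chi)\leqslant2$. If $\ell=p$,
then $d(\chi)=1$.
\item If $\chi$ and $\psi$ are elliptic and $H_\psi\leq H_\chi$, then
$H_\psi=H_\chi$.
\item Let $\chi$ be elliptic and $H_\chi\leq N\leq H$. Let $\theta$ be an
irreducible constituent of the $N$-module $H^1(W)$ with $\theta^{H_\chi}\ne0$.
Then $\Q(\theta)$ is $\Q$ or imaginary quadratic. Moreover
$\dim\theta^{H_\chi}=1$, unless $\theta$ is symplectic with rational character.
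\item If $N_0\triangleleft N$ is an $\ell'$-group, then some $\theta$ as in
\textup{(3)} lies over an $N_0$-constituent of the span of $N\chi$. If $N$ is an
$\ell'$-group, then every constituent of $U|_N$ occurs in $H^1(W)$.
\end{enumerate}
\end{lem}

In (4), and below, modules of $\ell'$-groups are identified with their lifts to
characteristic zero.

\begin{proof}
For (1), the map $\psi\mapsto\wt\psi$ embeds $U^{H_\chi}$ in
$H^1(W_\chi,\F_\ell)$. For (2), the cover $W_\psi\to W_\chi$ of genus-one curves
is Galois, with a group of translations. These fix the class $\wt\psi$, so
$H_\chi$ fixes $\psi$.

For (3), the space $H^1(W)^{H_\chi}=H^1(W_\chi)$ has dimension $2$. The field
$\Q(\theta)$, as a factor of the centre of $\Q[N]$, acts up to isogeny on the
Jacobian of $W_\chi$. All Galois conjugates of $\theta$ occur in $H^1(W)$. An
orthogonal $\theta$ has even multiplicity, because the cup product is
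alternating. The assertions follow.

For (4), we have $U\subseteq H^1(W,\F_\ell)$, which gives the last claim. Next,
lift $\wt\chi$ to $H^1(W_\chi,\mathbb Z_\ell)$ and pull it back to $W$. Apply
the central idempotent of $\mathbb Z_\ell[N_0]$ belonging to the constituents
in question. The result is fixed by $H_\chi$ and is nonzero modulo $\ell$. In
both cases the corresponding isogeny factor of the Jacobian of $W$ is nonzero.
This reasoning is valid also for $\ell=p$.
\end{proof}

We prove the following statement by induction on $n$.

\begin{prop}
\label{prop:induct}
If $H\ne1$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\ell=p$, there is a special point, and $V\leq I$.
\item[(b)] $p\ne\ell\geqslant5$, the cover $Z\to W$ is ramified, and either
$r=1$ and $H=\{\pm1\}$, or $n=25$ and $H\cong S_3$.
\item[(c)] $Z\to W$ is unramified and $\ell\nmid|H|$. Either $r\leqslant2$, or
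$n=81$ and $H\cong2^{1+4}_-$.
\end{enumerate}
\end{prop}

In case (c) there is no special point.

\section{Inertia groups containing translations}
\label{sec:translations}

The cover $Z\to W$ is ramified exactly when there is a special point and
$I\cap V\ne0$. The second half of the next proof recovers the small part of the
polynomial classification \cite{FanP,Pol} that the induction needs.

\begin{prop}
\label{prop:wild}
Suppose that $\ell=p$ and $I\cap V\ne0$. Then $V$ is the Sylow $p$-subgroup of
$I$, and $f$ is $k$-M\"obius equivalent to a polynomial. All nonzero $H$-orbits
on $U$ have the same size. Either $p\nmid|H|$, or $p=2$ and $H$ is linear over a
field with at least four elements.
\end{prop}

\begin{proof}
Write $I=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.
The space $V_1:=(I\cap V)^P$ is nonzero and $\Phi$-stable. Every $\chi$ that is
nonzero on $V_1$ lies in $R$.

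Suppose that $xV_1\ne V_1$ for some $x\in H$. Choose $\psi\in U$ vanishing on
$xV_1$, with $\alpha:=\psi|_{V_1}\ne0$. Given
$\beta\in V_1^*\setminus\{0,-\alpha\}$, extend it to some $\chi\in U$ that is
nonzero on $xV_1$. By \eqref{eq:fusion}, applied to $\chi$ and to $\chi+\psi$,
both $\beta$ and $\beta+\alpha$ are $C$-conjugate to $(\chi\circ x)|_{V_1}$. So
\[
 \beta+\alpha\in C\beta\qquad(\beta\ne0,-\alpha).
\]
Every nonzero $C$-submodule of $V_1^*$ therefore contains $\alpha$. Hence
$V_1^*$ is irreducible, and is a field on which $C$ acts by multiplication. The
elements $1+\alpha/\beta$ exhaust the multipliers other than $0$ and $1$. So $C$
is transitive on $V_1\setminus\{0\}$, contrary to \eqref{eq:exc}.

Thus $V_1$ is $A_0$-stable, and $V_1=V=P$. The special point is rational and
totally ramified, so $f$ is equivalent to a polynomial.

Now $R=U\setminus\{0\}$, so $H$ and $C$ have the same orbits on $U$. The break of
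$\wt\chi$ over $W$ is $|C_\chi|$. The vectors of smallest break form, with $0$,
a subspace. It is $A_0$-stable, since these are the vectors with the longest
orbits. So all $C_\chi$ are trivial and all breaks are $1$. Taking leading
coefficients embeds $U$ in $\bar k$, where $C$ acts by roots of unity generating
a field $K$. The group $H$ preserves every $K$-line, so $H=C$ if $\dim_KU>1$.

If $U=K$, then $C\ne K^\times$ by \eqref{eq:exc}. A self-map of $K$ whose
difference quotients all lie in a proper subgroup of $K^\times$ is affine
semilinear \cite{McC,Len}. So $H\leq\GamL_1(K)$. Let $F$ be the fixed field of
$H/C$. Then $C$ contains the elements of norm one over $F$, so $|F|>2$.

It remains to show that no odd prime $s$ divides $[H:C]$. Otherwise $Y$ has a
cyclic cover of degree $s$ below $W$, unramified at the special point. This
cover has two tame branch points, or a wild one with upper break at least $1$.
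Put $Q_1:=|K|^{1/s}$. An $s$-element of $H\setminus C$ fixes fewer than $Q_1$
nonzero vectors. Riemann--Hurwitz for $W_\chi\to Y$ gives
\[
 2|C|-2\geqslant(|C|-1)+\tfrac43(|C|-Q_1+1).
\]
This contradicts $|C|\geqslant Q_1^2+Q_1+1$.
\end{proof}

\begin{prop}
\label{prop:tame}
If $p\ne\ell\geqslant5$ and $I\cap V\ne0$, then case \textup{(b)} of
Proposition~\ref{prop:induct} holds.
\end{prop}

\begin{proof}
Here $I\cap V=\langle v\rangle$ is central in $I$, and $\chi\in R$ whenever
$\chi(v)\ne0$. By \eqref{eq:fusion}, every $\chi$ takes at most two nonzero
values on $Hv$. The span of $Hv$ is $A_0$-stable and so equals $V$. Hence
$r\leqslant2$, and $|H|=2$ if $r=1$.

Let $r=2$, and use two vectors of $Hv$ as a basis. The sum of $Hv$ is zero, so
it has a further vector $(x,y)$. Every such vector satisfies
$x+\lambda y\in\{0,1,\lambda\}$ for all $\lambda\ne0,1$. Each of these three
equations has at most one solution $\lambda$. So $\ell=5$, and
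\[
 (x,y)\in\{(4,4),(2,2),(3,4),(4,3)\}.
\]
Since the sum is zero and $5\nmid|H|$, we get $Hv=\{(1,0),(0,1),(4,4)\}$. Thus
$H$ is $C_3$ or $S_3$. If $H=C_3$, then $I=\langle v\rangle$, and the orbit of
the form with values $1,1,3$ on $Hv$ violates \eqref{eq:fusion}.
\end{proof}

In proving Proposition~\ref{prop:induct} we may now assume that
\begin{equation}
\label{eq:standing}
 Z\to W\text{ is unramified},\qquad\text{or}\qquad \ell=3\ne p.
\end{equation}
If $\ell=3\ne p$ and $Z\to W$ is ramified, then $g^3$ fixes $0$, so $g$ is the
translation by $c$. In that case
\begin{equation}
\label{eq:three}
 I=J\times\langle c\rangle,\qquad R=\{\chi:\chi(c)\ne0\},\qquad-1\notin H.
\end{equation}
The last assertion holds because $-\Phi$ fixes $c$.

\section{Imprimitive linear groups}
\label{sec:imprimitive}

Assume \eqref{eq:standing}, and let $U=U_1\oplus\dots\oplus U_m$ with
$m\geqslant2$, where $A_0$ permutes the blocks $U_i$ primitively. Write
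$V=\bigoplus V_i$ for the dual decomposition. Then $H$ either fixes every block
or is transitive on the blocks.

We shall use the following compatibility. Let $N\leq G$ and $\tau\in U$, and let
$\psi$ be the sum of the orbit $N\tau$. Then $\wt\psi|_N$ is the transfer of
$\wt\tau|_{N_\tau}$.

\begin{prop}
\label{prop:reducible}
If $H$ fixes every block, then $R=\varnothing$ and $r=2$.
\end{prop}

\begin{proof}
For nonzero $\chi\in U_1$ and $\tau\in U_2$, put
$W_{\chi,\tau}:=W/(H_\chi\cap H_\tau)$. Let $\alpha$ and $\beta$ be the pullbacks
of $\wt\chi$ and $\wt\tau$ to this curve. They are independent, and
$h(\alpha+\mu\beta)=0$ for all $\mu\in\F_\ell^\times$.

Fix $\tau$. The curve $Z/(\bigoplus_{i>1}V_i)H_\tau$ has twice its genus equal to
$\sum_\chi h(\alpha)$, summed over $\chi\in U_1/H_\tau$. The pullback of
$\wt\tau$ to it has $h=\sum_\chi h(\alpha+\beta)=0$, so that genus is at most
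$1$. Thus
\begin{equation}
\label{eq:two}
 \sum_{\chi\in U_1/H_\tau}h(\alpha)\leqslant2.
\end{equation}

If $R=\varnothing$, then Lemma~\ref{lem:ellipt}(2) shows that nonzero vectors in
different blocks have equal stabilizers. These stabilizers are then trivial, and
$r\leqslant2$ by Lemma~\ref{lem:ellipt}(1). So suppose that $R\ne\varnothing$.
Then $R$ meets some block, and hence every block.

\emph{The case $\ell\ne p$.} Take $\chi\in U_1^g$ with $\chi(c)\ne0$, and
$0\ne\tau\in U_2^g$. Some $\alpha+\mu\beta$ with $\mu\ne0$ is ramified, so
$W_{\chi,\tau}$ has genus $0$. Let $s$ be the number of points where $\alpha$ or
$\beta$ ramifies. By independence, $s\geqslant3$. Each $\alpha+\mu\beta$ is
unramified at $s-2$ of these points, and no point serves two values of $\mu$.
So $(\ell-1)(s-2)\leqslant s$, and $\ell=3$.

Suppose that $\dim U_i\geqslant2$. We may then take $\tau(c)=0$. At the point
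below $z$, the character $\alpha$ ramifies and $\beta$ does not. Hence
$2(s-2)+1\leqslant s$. So $s=3$ and $h(\alpha)=1$, and this is the only point of
its kind. By \eqref{eq:two}, the possible $\chi$ lie in at most two $I$-orbits.
Averaging over $J$ gives $\chi_0\in U_1^I$ with $\chi_0(c)\ne0$. There is also a
nonzero $\psi\in U_1^g$ with $\psi(c)=0$. The vectors $\pm\chi_0$ and
$\pm\chi_0+\psi$ lie in four different $I$-orbits, a contradiction.

Suppose that $\dim U_i=1$. Then $H$ is a diagonal $2$-group, and
\eqref{eq:three} holds with $J=1$. Choose $\chi_i\in U_i$ with $\chi_i(c)=1$. If
three blocks afforded distinct characters of $H$, then the orbit of the sum of
their $\chi_i$ would have at least three elements in $R$. So at most two
characters occur, and both are nontrivial. Then $-1\in H$, contrary to
\eqref{eq:three}.

\emph{The case $\ell=p$.} Let $P$ be the Sylow $p$-subgroup of $I$. We first show
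that $\tau\mapsto\wt\tau|_P$ is injective on $U_2^P$. Let $\tau\ne0$ be in the
kernel, and take $\chi\in R\cap U_1$. Every $\alpha+\mu\beta$ with $\mu\ne0$
ramifies below $z$, and hence nowhere else. So $W_{\chi,\tau}$ has genus $0$,
and $\beta$ must ramify elsewhere. This forces $p=2$ and $h(\alpha)\geqslant2$.
By \eqref{eq:two} and \eqref{eq:fusion}, $R\cap U_1$ is a single $I$-orbit, and
hence so is $R\cap U_2$. The map $W_{\chi,\tau}\to W_\chi$ is tame below $z$,
and $\wt\chi$ has break $1$ on both curves. So $I_\chi$ fixes $\tau$.

Let $\tau'\ne0$ also be in the kernel. Both $\tau$ and $\tau'$ are rational, so
$\tau'\in H\tau$. By \eqref{eq:two}, the vectors $\chi+\tau$ and $\chi+\tau'$ are
$H$-conjugate. They are then $I$-conjugate, and so $\tau'=\tau$. Thus the kernel
has exactly one nonzero vector in each block. The sum of these vectors is fixed
by $\Phi$, a contradiction. Injectivity follows, and in particular
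$U_i^P\setminus\{0\}\subseteq R$.

Now take nonzero $\chi\in U_1^P$ and $\tau\in U_2^P$. Below $z$, the breaks of
$\alpha$ and $\beta$ are $[I_\chi:I_\chi\cap I_\tau]$ and
$[I_\tau:I_\chi\cap I_\tau]$. They are coprime because $I/P$ is cyclic, and
$\alpha+\beta$ has break at most $1$. So $I_\chi=I_\tau$. We claim that
\begin{equation}
\label{eq:cancel}
 -\wt\chi|_P\ \text{and}\ \wt\tau|_P\ \text{are $I$-conjugate}.
\end{equation}

Suppose not, and let $\tau'\in H\tau$. By \eqref{eq:fusion}, on $W_{\chi,\tau'}$
the character $\alpha+\beta$ ramifies wherever $\alpha$ or $\beta$ does. An
elliptic curve has $p$-rank at most $1$. So this curve has genus $0$, and
$\alpha$ and $\beta$ ramify at one and the same point. Hence $(\chi,\tau')$ is
$H$-conjugate to a pair $(\chi_1,\tau_1)\in I\chi\times I\tau$.

Let $\psi$ be the sum of the orbit $H_{\chi_1}\tau_1$. The only element of that
orbit in $R$ is $\tau_1$, because $\beta$ ramifies at one point and
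$I_{\chi_1}=I_{\tau_1}$. So $\wt\psi|_P=\wt\tau_1|_P$ by transfer, and
$\psi=\tau_1$. Thus $H_{\chi_1}\leq H_{\tau_1}$, that is, $H_\chi\leq H_{\tau'}$.

It follows that $P$ fixes the whole orbit $H\tau$. The largest $H$-submodule of
$U$ fixed by $P$ is therefore nonzero. It is $\Phi$-stable, so it equals $U$.
Then $P\leq V$, contrary to \eqref{eq:standing}. This proves \eqref{eq:cancel}.

The same holds for any two blocks. So all $U_i^P$ have the same image in
$\operatorname{Hom}(P,\F_p)$, and $I$ is transitive on the nonzero elements of
this image. The sums $\sum\chi_i$ with $\chi_i\in U_i^P$ and
$\wt\chi_1|_P=\dots=\wt\chi_m|_P\ne0$ then form a $\Phi$-stable $I$-orbit,
contrary to \eqref{eq:exc}.
\end{proof}

\begin{prop}
\label{prop:transitive}
If $H$ is transitive on the blocks, then $R=\varnothing$ and $r=2$.
\end{prop}

\begin{proof}
Call the $H$-orbits on $\bigcup U_i\setminus\{0\}$ \emph{colours}. By
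\eqref{eq:exc} there are at least two. If $\ell=2$ there are at least three,
since a $2$-element stabilizing $U_1$ has a fixed vector there and cannot
interchange the only two colours. If $\chi$ and $\tau$ have disjoint supports
and share no colour, then $H_{\chi+\tau}=H_\chi\cap H_\tau$.

Suppose that $R=\varnothing$. By Lemma~\ref{lem:ellipt}(2), vectors of different
colours in different blocks have equal stabilizers. Since $d(\chi)\leqslant2$,
we get $m=2$. For the same reason, the vectors of one colour in a block span a
line, and so do the remaining ones. Hence $r=2$.

Suppose that $R\ne\varnothing$. An element with no fixed point on $V$ has a power
that stabilizes some block and has no fixed point on the corresponding $V_i$. So
we may assume that $R$ meets $U_1$. Let $H_1$ be the stabilizer of $U_1$, and
consider
\[
 f_1:\ Z\big/\bigl(\textstyle\bigoplus_{i>1}V_i\bigr)H_1\longrightarrow W/H_1.
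\]
The target has genus $0$, because $U_1$ contains a rational vector. The source
has genus $0$ by the proof of Lemma~\ref{lem:dichotomy}. The stabilizer of $U_1$
in $A_0$ meets $\Phi H$ and is irreducible on $U_1$. So $f_1$ is an
indecomposable exceptional function over $k$. It has a special point, and $H_1$
is nontrivial on $U_1$ because $U^H=0$. By induction, $f_1$ is of type (a) or
(b). In particular $\ell=3\ne p$ is impossible, and $Z\to W$ is unramified.

We claim that an $\ell$-element of $I$ fixing every block is trivial. This is
clear if $H_1$ induces an $\ell'$-group on $U_1$. Otherwise, by
Proposition~\ref{prop:wild}, $\ell=p=2$, the colours have equal size, and $H$ is
linear over a field $F$ with $|F|\geqslant4$. Let $P$ be the Sylow $2$-subgroup
of $I$, and $P_i$ the stabilizer of $U_i$ in $P$. If $U_i$ meets $R$, then $P_i$
acts on $V_i$ as the group of all translations. So it suffices to show that
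every block meets $R$.

Suppose that $U_j$ does not. Take a nonzero vector of $U_j$ fixed by
$P_1\cap P_j$, and let $\tau$ be the sum of its $P_1$-orbit. Then $\tau$ has one
colour, and $\wt\tau|_{P_1}=0$. At most a third of $U_1\setminus\{0\}$ has that
colour. So some $F$-line of $U_1$ contains distinct nonzero vectors $\chi,\chi'$
of other colours.

On $W/(H_\chi\cap H_\tau)$, the characters attached to $\lambda(\chi+\tau)$ and
$\lambda(\chi'+\tau)$, for $\lambda\in F^\times$, ramify below $z$ and hence
nowhere else. Their span contains $\wt\tau$. So $\wt\tau$ is unramified on a
curve of genus $0$, which is absurd. The claim follows.

Consequently $\ell$ divides the order of the group $H^*$ induced by $H$ on the
blocks, so $m\geqslant\ell$. Also, a vector is good if its colouring of the
blocks, with $0$ as an extra colour, has an $\ell'$-stabilizer in $H^*$.

A primitive solvable permutation group other than $S_4$ admits a colouring in
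three colours with trivial stabilizer \cite[Lemma~1]{Dolfi}. For $S_4$ four
colours suffice, and they are available if $\ell=2$. Assign $0$ to a smallest,
possibly empty, colour class. This gives a good vector with
$d(\chi)\geqslant2m/3$. That exceeds $1$, and it exceeds $2$ when $\ell\ne p$,
because then $m\geqslant5$. This contradicts Lemma~\ref{lem:ellipt}(1).

In the remaining case $m=4$ and $\ell=p=3$. A vector supported on two blocks,
with different colours, is then good and has $d(\chi)\geqslant2$. This is again
a contradiction.
\end{proof}

\section{Reflection groups of rank two}
\label{sec:rank-two}

We need the following part of the Shephard--Todd classification \cite{ST}. The
irreducible complex reflection groups of rank two with rational or imaginary
quadratic character field are listed below, with their numbers of mirrors.
\begin{equation}
\label{eq:ST}
\begin{array}{c|c|c|c|c}
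 G(m,m',2),\ m\in\{2,3,4,6\}&G_4&G_5&G_8&G_{12}\\ \hline
 m\text{ if }m'=m,\ \text{otherwise }m+2&4&8&6&12
\end{array}
\end{equation}
Real quadratic fields add only dihedral groups with at most $12$ mirrors.

\begin{prop}
\label{prop:rank-two}
If $Z\to W$ is unramified and $r\leqslant2$, then $f$ is of type \textup{(A)} or
\textup{(C)}.
\end{prop}

\begin{proof}
Since $\ell\nmid|H|$, every nonzero vector is good. If $g(W)=1$, then $g(Z)=1$.
So assume that $g(W)\geqslant2$. Then no stabilizer $H_\chi$ is trivial, so $r=2$
and $H^\circ$ has $\ell+1$ mirrors. By Lemma~\ref{lem:ellipt}, $H^\circ$ occurs
in \eqref{eq:ST}.

For $\ell=3$ and $\ell=11$ this leaves $D_8$ and $G_{12}\cong\GL_2(3)$. For
$\ell=5$ it leaves $D_{12}$, $G(4,2,2)\cong C_4\circ D_8$, $G(4,1,2)$ and $G_8$.
In the last two groups, the root vectors of the reflections of order $4$ form a
single orbit, which is $\Phi$-stable. For $\ell=7$ and $H^\circ=G(6,m',2)$, the
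same is true of the nonzero vectors on the two coordinate axes.

There remains $\ell=7$ and $H^\circ=G_5\cong\SL_2(3)\times C_3$. This group has
index $2$ in its normalizer, which is transitive. So $H=G_5$. Let
$\operatorname{ind}$ denote $49$ minus the number of orbits. In the upper
numbering, Riemann--Hurwitz reads
\[
 \sum_y\int_{-1}^\infty\operatorname{ind}(I_y^u)\,du=96.
\]
Every nontrivial element has index at least $24$. An element of order divisible
by $3$ has index $28$ if it is a reflection, $32$ if it is another element of
order $3$, and at least $38$ otherwise. The group $H$ has the quotient $C_3^2$.

Let $p\ne3$. Then three inertia groups have order divisible by $3$, and there is
no room for a fourth branch point. A wild one would contribute at least
$38+24/3$, which is too much. So either all three have order $3$, and $g(W)=1$,
or two of them are generated by reflections. In the second case two affine
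reflections generate $G$. Their mirrors meet, since $V^H=0$, and so $G$ is
intransitive.

Let $p=3$. The upper breaks are integers by Hasse--Arf, so a wild point
contributes at least $56$. Hence there is only one, and its wild inertia group
is $C_3^2$. It contributes $80$, $84$, or at least $108$. In no case is the total
$96$.
\end{proof}

\section{Primitive linear groups}
\label{sec:primitive}

Assume \eqref{eq:standing}, and let $A_0$ be primitive on $U$. We recall the
standard structure; see \cite[\S\S1--2]{MW} and \cite[Theorem~2.1]{YVV}.

There is a cyclic maximal abelian normal subgroup $C_0$, and a normal subgroup
$E$ that is a product of extraspecial $\ell'$-groups. The group
$C_{A_0}(C_0)/C_0E$ acts faithfully on $\bar E:=E/Z(E)$. The $A_0$-module
$\bar E$ is completely reducible, and it has no nonzero invariant subspace that
is isotropic for the commutator form. Put $e:=|\bar E|^{1/2}$. If $e=1$, then
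$A_0\leq\GamL_1(\ell^r)$. In all cases
\[
 E=[E,A_0]\leq H.
\]
Let $\bar A$ and $\bar H$ be the images of $A_0$ and $H$ in $\GL(\bar E)$.

\begin{thm}[{Yang \cite{Yang}; Holt--Yang \cite[Table~4.1]{HY}}]
\label{thm:HY}
If a primitive solvable subgroup of $\GL(U)$ with invariant $e$ has no regular
orbit on $U$, then $e\leqslant4$, or $(e,|U|)$ is one of $(8,3^8)$, $(8,5^8)$,
$(9,2^{18})$ and $(16,3^{16})$.
\end{thm}

\begin{prop}
\label{prop:three}
The cover $Z\to W$ is unramified.
\end{prop}

\begin{proof}
Otherwise \eqref{eq:three} holds, and all nonzero vectors are rational. Since
$-1\notin H$, the number $e$ is prime to $6$. If $e>1$, then $H$ has a regular
orbit, so $W=\PP^1$. But $E$ does not act faithfully on $\PP^1$. Thus $e=1$.

The group $C:=H\cap C_0$ has odd order. It is nontrivial, since otherwise $H$
would centralize $C_0$. So $|C|\geqslant5$ and $r\geqslant3$. The group $J$ fixes
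$c$, so it is conjugate to a group of field automorphisms. Put
$\sigma:=\sum_{1\ne j\in J}|U^j|$, and let $s$ be the number of nonzero
$H$-orbits. Orbit counting for $J$, with \eqref{eq:fusion}, and for $CJ$ gives
\[
 3s|J|=n+\sigma,\qquad(s+1)|J|\leqslant n/|C|+1+\sigma.
\]
Hence $n(1-3/|C|)\leqslant2\sigma$. For $r=3$ we have $|C|=13$ and
$\sigma\leqslant6$. For $r=4,5$ we have $\sigma\leqslant15$. For $r\geqslant6$ we
have $\sigma\leqslant(r-1)3^{r/2}$. The inequality fails in each case.
\end{proof}

For the rest of the section let $r\geqslant3$. By Lemma~\ref{lem:ellipt}(1), $H$
has no regular orbit. Thus Theorem~\ref{thm:HY} applies to every solvable group
containing $A_0$.

\begin{lem}
\label{lem:line}
Let $H$ be semilinear over $K=\F_{\ell^a}$. Let $\chi\ne0$, and suppose that the
linear elements of $H_\chi$ form an $\ell'$-group. Suppose that every vector of
$K\chi$ is fixed by an element of $H$ inducing $\lambda\mapsto\lambda^{\ell^j}$,
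where $j\mid a$.

Then the stabilizer of $K\chi$ induces on it all scalars of order dividing
$u:=(\ell^a-1)/(\ell^j-1)$. The subfield of $\Q(\zeta_u)$ fixed by $H_\chi$ is
$\Q$ or imaginary quadratic. If $j=1$, $a\geqslant2$ and $\ell$ is odd, then
$|K|$ is $9$ or $25$.
\end{lem}

\begin{proof}
Comparing the elements that fix $\chi$ and $\lambda\chi$ produces the scalar
$\lambda^{1-\ell^j}$. Apply Lemma~\ref{lem:ellipt}(3),(4), where $N_0$ is the
linear stabilizer of $K\chi$ and $N=N_0H_\chi$. The field $\Q(\theta)$ contains
the stated subfield.

Let $j=1$ and let $\ell$ be odd. For $a=2$ the subfield is the real subfield of
$\Q(\zeta_{\ell+1})$, so $\ell\leqslant5$. For $a\geqslant3$ we would have
$\varphi(u)\leqslant2a$. This fails directly for $a=3,4$, and it fails for
$a\geqslant5$ because $\varphi(u)\geqslant\sqrt u$.
\end{proof}

\begin{prop}
One has $e>1$.
\end{prop}

\begin{proof}
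If $e=1$, then every nonzero vector is good, and $d(\chi)=r/|H_\chi|$. Suppose
that $|H_\chi|=r$ for all $\chi\ne0$. Lemma~\ref{lem:line} gives $\ell=2$, and
shows that $H$ is transitive. This is impossible.

So $|H_\chi|=r/2$ for some $\chi$. The lemma with $j=2$ gives
$\varphi(u)\leqslant r$ for $u=(\ell^r-1)/(\ell^2-1)$. This forces $r=4$ and
$u\in\{5,10\}$. The fixed field is then $\Q(\sqrt5)$, a contradiction.
\end{proof}

Thus $e=t^m$ with $t\in\{2,3\}$, and $O_t(\bar A)=O_t(\bar H)=1$. For $t=2$,
squaring defines an $\bar A$-invariant quadratic form on $\bar E$, of sign
$\epsilon$.

\begin{lem}
\label{lem:Abar}
Let $t=2$. If $\bar A$ is a $\{2,3\}$-group, then $\epsilon=(-1)^m$. For a prime
$\pi\geqslant5$, the Sylow $\pi$-subgroup of $\bar A$ is normal. In particular:
\begin{enumerate}
\item if $m=2$, then either $\epsilon=+$ and $\bar A\leq S_3\wr C_2$, or
$\epsilon=-$ and $C_5\leq\bar A\leq F_{20}$;
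\item if $m=3$, then $\bar A$ lies in $C_7{:}C_6$, $S_3\times F_{20}$ or
$S_3\wr S_3$, or else
$3^{1+2}\leq\bar H\leq\bar A\leq\Gamma\mathrm U_3(2)=3^{1+2}{:}\GL_2(3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a $3$-group fixes no nonzero vector of a quadratic space
$\F_2^{2j}$. Counting singular vectors modulo $3$ shows that the sign is
$(-1)^j$. Apply this to $O_3$ of the image of $\bar A$ on each irreducible
orthogonal summand. This proves the first claim.

The group $O_3(\bar A)$ embeds in $C_3\times(C_3\wr C_3)$. It can have an
automorphism of order $\pi$ only if it is $C_3^4$, and the normalizer of that
group is $S_3\wr S_4$. The other possible Sylow subgroups of the Fitting subgroup
lie in $C_5^2$, $C_7$ and $C_{17}$. So $\pi$-elements centralize the Fitting
subgroup, and therefore belong to it.

Taking normalizers gives (1), and gives (2) unless $\bar A$ is a
$\{2,3\}$-group. In that case $\bar A\leq O_6^-(2)\cong\mathrm{PGSp}_4(3)$ has a
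nontrivial normal $3$-subgroup. So it lies in one of the parabolic subgroups
$S_3\wr S_3$ and $3^{1+2}{:}\GL_2(3)$. If it lies in no conjugate of the first,
its image in $\GL_2(3)$ is irreducible. The self-centralizing subgroup
$O_3(\bar A)$ is then $3^{1+2}$, and it lies in $[\bar A,\bar A]$.
\end{proof}

\begin{lem}
The group $A_0$ is semilinear over a field $K=\F_Q$ for which $E$ is linear and
$\dim_KU=e$.
\end{lem}

\begin{proof}
For $e\geqslant8$, take $K=\operatorname{End}_E(U)$. For $e\leqslant4$, take a
subfield $K\supseteq C_0$ of $\operatorname{End}_E(U)$ that is maximal among
those normalized by $A_0$. Write $U=K^e\otimes_KU'$, and suppose that
$\dim U'>1$.

By irreducibility and Hilbert's Theorem~90, the linear elements of $A_0$ induce a
nontrivial subgroup of $\PGL(U')$. Let $E'\leq\GL(U')$ be the preimage of a
minimal $A_0$-invariant subgroup of it. By primitivity and the maximality of $K$,
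the nilpotent group $E'$ is not abelian. So $E'/K^\times$ is a noncyclic chief
factor of $\bar A$. For $e\leqslant4$, such a factor has order prime to $e$. The
invariant of $A_0E'$ then has two prime divisors, contrary to
Theorem~\ref{thm:HY}.
\end{proof}

\begin{prop}
One has $t=2$.
\end{prop}

\begin{proof}
The group $3^{1+2}$ has twelve noncentral subgroups of order $3$. They fix $36$
nonzero vectors of $\F_4^3$, so there is a unique regular orbit $\Omega$. This
excludes $(e,Q)=(3,4)$.

Let $e=9$, so that $Q=4$. The normalizer of $E$ is $E\rtimes\mathrm{GSp}_4(3)$.
Choose $x\in\Phi H$ in the complement, and let $y$ be its part of odd order.
Since $\ell=2$, the element $y$ has no eigenvalue $1$. Its order is $3$, $5$ or
$9$.

If the order is $5$, then the trace of $y$ is $-1$, so $1$ is an eigenvalue.
Suppose that the order is $3$. If $x$ is not linear, then the two primitive cube
roots of unity have equal multiplicity in $y$, and $1$ is an eigenvalue. If $x$
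is linear, we obtain that eigenvalue after multiplying $x$ by an element of
$Z(E)$.

If the order is $9$, then $y$ is regular unipotent, and $x$ fixes a line of
$\bar E$. So some element of $xE$ normalizes a noncentral subgroup $L\leq E$ of
order $3$. It stabilizes $\Omega\subset U^L$, contrary to \eqref{eq:exc}.

Let $e=3$. The linear elements of $A_0$ act on $\PP^2(K)$ through the Hessian
group of order $216$. The fixed points of its nontrivial elements lie on $21$
lines, apart from at most $72$ points. The lines are the axes of the nine
involutions, and the twelve sides of the four invariant triangles of $E$. The
sides are axes of homologies of order $3$. For $Q\geqslant25$ we have
$Q^2+Q+1>21(Q+1)+72$. So some $\chi$ has trivial linear stabilizer. It is good
and has $d(\chi)\geqslant3$, which is impossible.

Let $Q=16$. By irreducibility, $A_0$ contains the scalars of order $5$. If they
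lie in $H$, then $K^\times\Omega$ is a $\Phi$-stable orbit. If not, they commute
with $A_0$, because $H\supseteq[A_0,A_0]$. Then $A_0$ is linear. A vector off the
nine axes is good and has $d(\chi)\geqslant4$.

Let $Q\in\{7,13,19\}$. Then $\ell\nmid|H|$ and $H$ has a central element of order
$3$. So $d(\chi)=1$ for all $\chi\ne0$, by Lemma~\ref{lem:ellipt}(3). The
stabilizer of the side $x_3=0$ induces $S_3$ on it. Only eight points of the side
have nontrivial stabilizer in this $S_3$, and they include its intersections with
the other sides. Any further point would have $d(\chi)\geqslant2$. So $Q=7$.

The projective stabilizer of $(1:1:0)$ is generated by commuting homologies of
orders $2$ and $3$ whose axes contain that point. Since $d(\chi)=1$, the group $H$
induces both. Now $\bar A\leq\SL_2(3)$ is irreducible and $3$ divides $|\bar H|$,
so $\bar H=\SL_2(3)$. Hence $\Phi\in\pm H$. As $H$ contains an involution, this
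contradicts \eqref{eq:exc}.
\end{proof}

We introduce some notation. If $e=2$, put $\Pi:=U$ and $N:=H$. If $e\geqslant4$,
choose a noncentral involution $\iota\in E$, and put $\Pi:=U^\iota$ and
$N:=C_H(\iota)$. Let $N^\Pi$ be the group induced by $N$ on $\Pi$.

The kernel of $N\to N^\Pi$ is a $2$-group, since it acts trivially on
$\bar\iota$ and on $\bar\iota^\perp/\langle\bar\iota\rangle$. If $\chi\in\Pi$ has
$E_\chi=\langle\iota\rangle$, then $H_\chi\leq N$. Lemma~\ref{lem:ellipt}(1)
therefore gives:
\begin{equation}
\label{eq:regular}
 \text{if $N^\Pi$ has a regular orbit on $\Pi$, then }\dim_{\F_\ell}\Pi\leqslant2.
\end{equation}

\begin{lem}
\label{lem:eighteen}
Let an $\ell'$-group $\Gamma\leq\GL_4(\ell)$ have a normal subgroup $D_8$ or
$Q_8$. Suppose that its character is irreducible, rational and symplectic. If
$\ell\geqslant5$, then $\Gamma$ has a regular orbit.
\end{lem}

\begin{proof}
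The normal subgroup decomposes the complex representation as a tensor product of
two planes. One is symplectic and the other orthogonal. So $\Gamma$ lies in
$\mathrm{SU}(2)\circ\mathrm O(2)$.

An element $u\otimes v$ with $v$ a reflection fixes a nonzero vector only if
$u=\pm1$. By rationality there are at most six such elements. The elements with
$v\in\mathrm{SO}(2)$ act as $\theta_0\oplus\bar\theta_0$, where
$[\Q(\theta_0):\Q]\leqslant2$. By \eqref{eq:ST}, the nontrivial ones fix at most
twelve planes between them. Finally, $18$ planes do not cover $\F_\ell^4$.
\end{proof}

\begin{prop}
One has $Q\in\{3,5,9\}$.
\end{prop}

\begin{proof}
We may assume that $e\in\{2,4\}$, so that $\Pi$ is a $K$-plane. The group $E$
provides a normal subgroup $D_8$ or $Q_8$ of $N^\Pi$. Hence the linear elements
of $N$ act on the projective line of $\Pi$ through a group $S_4$. At most $26$
points have nontrivial stabilizer in it. Write $Q=\ell^a$.

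Suppose that $a\geqslant2$ and $Q>25$. Take a point $K\chi$ with trivial
stabilizer in $S_4$. Each of its nonzero vectors is good and has
$d(\chi)\geqslant2a/j$, where $j$ is the order of the group induced by $H_\chi$
on $K$. So $j=a$ for all of them, contrary to Lemma~\ref{lem:line}.

Suppose that $Q=25$. Then $N$ is a $\{2,3\}$-group. Let $\theta_0$ be the
character of the linear part of $N^\Pi$ on the $K$-plane $\Pi$. By
Lemma~\ref{lem:ellipt}(3), $[\Q(\theta_0):\Q]\leqslant4$. If all $26$ points were
mirrors, the reflection subgroup would be $G_{11}$ or $G_{15}$, whose field is
$\Q(\zeta_{24})$. So some point is not a mirror.

By \eqref{eq:regular}, each nonzero vector of such a point has a stabilizer of
order $2$ in $N^\Pi$. It is semilinear, and fixes an $\F_5$-plane.
Lemma~\ref{lem:ellipt}(3) now gives $[\Q(\theta_0):\Q]\leqslant2$. Hence at least
$14$ points are not mirrors. At one of them the stabilizer in $S_4$ is a
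$2$-group, so Lemma~\ref{lem:line} puts a scalar of order $3$ in $N^\Pi$. The
four-dimensional character of $N^\Pi$ is therefore irreducible. By
Lemma~\ref{lem:ellipt}(3) it is rational and symplectic. Now
Lemma~\ref{lem:eighteen} contradicts \eqref{eq:regular}.

Suppose finally that $Q=\ell\geqslant7$. Then $e=4$ and $\ell\nmid|H|$. By
Lemma~\ref{lem:Abar}(1), $N$ is a $2$-group modulo scalars. By \eqref{eq:ST},
$N^\Pi$ has at most six mirrors, so some $\chi\in\Pi$ has $d(\chi)=2$. The
character of $H$ is therefore rational and symplectic. It follows that
$\epsilon=-$, that $H\leq E.F_{20}$, and that $d(\chi)=2$ for all $\chi\ne0$.

Elements of order $5$ now fix no nonzero vector. So each $U^{H_\chi}$ equals
$U^x$ for an involution $x$. Suppose that $x\notin E$. Then $[\bar E,x]$ contains
a singular vector, so $x$ centralizes a noncentral involution $\iota'\in E$. Thus
$U^x$ meets $U^{\pm\iota'}$. As $d$ is identically $2$, it equals one of these two
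planes. The fixed planes of the ten noncentral involutions of $E$ therefore cover
$U$. This is absurd.
\end{proof}

\begin{prop}
One has $Q\ne5$.
\end{prop}

\begin{proof}
Let $Q=5$, so that $m\in\{2,3\}$. We use two observations.

First, no element of $\Phi H$ stabilizes a Lagrangian subspace of $\bar E$ that
contains a nonsingular vector. Indeed, the preimage of such a subspace contains
an element of order $4$, so its common eigenvectors form a single $E$-orbit.
Every $2$-element of the orthogonal group stabilizes such a subspace. Hence
$\bar A/\bar H$ is not a $2$-group.

Second, exactly $384$ vectors of $\F_5^4$ are eigenvectors of no noncentral
element of $C_4\circ2^{1+4}$. Call them \emph{generic}. They form six regular
orbits of that group. The group $\Sp_4(2)\cong S_6$ permutes these orbits
faithfully. To see this, take an element of order $3$ acting on one tensor factor
only. It fixes no nonzero vector, and so it fixes no orbit of size $64$.

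Let $m=2$. The first observation and Lemma~\ref{lem:Abar}(1) show that $\bar H$ is
$1$, $C_3$ or $S_3$. In the first two cases $H$ has a regular orbit. In the third,
$\epsilon=+$, so $d(\chi)=1$ for all $\chi\ne0$. An element of order $3$ has a
fixed space of even dimension. An involution centralizes a noncentral element of
$E$, so if it fixes only a line, that line is not generic. Thus every generic
vector has stabilizer $S_3$. Then $\bar H$ fixes all six orbits, a contradiction.

Let $m=3$. We go through Lemma~\ref{lem:Abar}(2). If $\bar A\leq S_3\times F_{20}$,
the first observation puts $\bar H$ in one of the two factors. In this case, and
if $\bar A\leq C_7{:}C_6$, some singular vector $\bar\iota$ has a stabilizer of
order at most $3$ in $\bar H$. The second observation then contradicts
\eqref{eq:regular}.

Suppose that $\bar A\leq S_3\wr S_3$. A singular vector $\bar\iota$ has exactly two
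nonzero components, so $N$ normalizes the third factor $Q_8$. Thus
$\Pi=\F_5^2\otimes\F_5^2$, and $N$ acts on the two projective lines through $D_8$
and $S_4$. In $\PGL_2(5)\cong S_5$ these groups have conjugates that meet in a
group generated by a transposition. The corresponding tensor $\chi$ of rank two
has $E_\chi=\langle\iota\rangle$, and its stabilizer fixes a plane of $\Pi$. By
Lemma~\ref{lem:ellipt}(3), the character of $N^\Pi$ is rational and symplectic.
Lemma~\ref{lem:eighteen} now contradicts \eqref{eq:regular}.

In the last case, $\Phi\bar H$ contains an element $x$ of the complement
$\GL_2(3)$. It is not a $2$-element, so it lies in $\mathrm{GU}_3(2)$. Multiply
$x$ by a scalar from $3^{1+2}$ so that its $3$-part has a fixed space of
$\F_4$-dimension $1$. Then $x$ fixes a nonsingular vector of that space. It also
fixes one of the three totally singular $\F_4$-lines of the orthogonal complement,
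for the $\F_4$-structure defined by its $3$-part. This contradicts the first
observation.
\end{proof}

Before treating $\ell=3$, we describe the two extraspecial groups acting on
$\F_3^4$.

The group $2^{1+4}_+$ has $48$ nonzero vectors with nontrivial stabilizer, and
hence a unique regular orbit. Its normalizer consists of similitudes of a
quadratic form. The stabilizer of a hyperbolic plane in the normalizer is a
$2$-group, and is intransitive on the four lines of that plane.

For $2^{1+4}_-$, the fixed planes of the ten noncentral involutions
$\pm\iota_1,\dots,\pm\iota_5$ partition the nonzero vectors. There are five
nonzero orbits, one for each pair $\pm\iota_j$. Consider the $13$ planes through
a nonzero vector fixed by $\iota_1$. Eight of them are not $\iota_1$-stable. Each
of these eight meets the fixed planes of involutions from four different pairs, so
its stabilizer in $2^{1+4}_-$ is $\{\pm1\}$.

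\begin{prop}
If $Q=9$, then $n=81$ and $H\cong2^{1+4}_-$.
\end{prop}

\begin{proof}
Write $U=\F_3^e\otimes\F_9$. Let $H'$ and $H''\leq\GamL_1(9)=SD_{16}$ be the groups
induced by $H$ on the two factors, both containing $-1$. An intransitive
$2$-subgroup of $\PGL_2(3)=S_4$ lies in a conjugate of $\langle(12),(34)\rangle$.
Distinct conjugates of that group meet trivially, and a suitable conjugate meets a
given $2$-subgroup in a group of order at most $2$.

Let $e=4$ and $\epsilon=+$. If $H''$ were transitive on $\F_9^\times$, the regular
orbit of $E$ would give a $\Phi$-stable orbit of simple tensors. So $H''$ is
intransitive. Let $\Lambda$ be a hyperbolic plane. Some
$\chi\in\Lambda\otimes\F_9$ of rank two then has a stabilizer that fixes
$\Lambda\otimes\F_9$ pointwise. This vector is good and has $d(\chi)\geqslant4$.

Let $e=4$ and $\epsilon=-$, so that $3\nmid|H|$. Either $H'=E$, or $5$ divides
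$|H|$. In the second case $H''$ is intransitive, as before. Let $\Lambda$ be spanned
by vectors fixed by $\iota_1$ and by $\iota_2$. Its pointwise stabilizer in
$E.F_{20}$ is trivial, and its stabilizer in $E$ is intransitive on its lines. So
some $\chi\in\Lambda\otimes\F_9$ of rank two has $|H_\chi|\leqslant2$. A nontrivial
element of $H_\chi$ has trace $0$, so $d(\chi)\geqslant4$ again.

Hence $e=2$ and $E=Q_8$. The orbits of simple tensors correspond to the
$H''$-orbits on $\F_9^\times$, and $\Phi$ stabilizes none of them. Moreover tensors
of rank two have nontrivial stabilizers. So $H''$ is $C_4$ or $D_8$. If $3\nmid|H|$,
then $H'=Q_8$. Simple tensors also have nontrivial stabilizers, so
$H=Q_8\circ D_8\cong2^{1+4}_-$.

Suppose that $3$ divides $|H|$. Then $H\supseteq\SL_2(3)\otimes1$. This subgroup has
two orbits on tensors of rank two, distinguished by the determinant. By
\eqref{eq:exc}, $H$ preserves both. So
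\[
 H=\{x'\otimes x'':x''\in H'',\ \det x'=\det x''\}.
\]
The subgroup $H_0:=\SL_2(3)\circ C_4$ has index at most $2$. Consider an irreducible
character of $H_0$ in which $-1$ acts nontrivially and an element of order $3$ has a
fixed vector. Its field is $\Q(\zeta_{12})$, and $H\setminus H_0$ carries it to its
complex conjugate. So the characters of $H$ above it have field $\Q(\zeta_{12})$ or
$\Q(\sqrt3)$. By Lemma~\ref{lem:ellipt}(3),(4), no simple tensor is elliptic.

So $R\ne\varnothing$. It is the disjoint union of the sets
$\{\chi\in U^x:\chi(x(0))\ne0\}$, over the subgroups $\langle x\rangle\leq I$ of order
$3$. Each of the two orbits of simple tensors meets the plane $U^x$ in four vectors.
So one orbit meets $R$ in twice as many vectors as the other. Then $\Phi$ cannot
interchange them, contrary to \eqref{eq:exc}.
\end{proof}

\begin{prop}
If $Q=3$, then $n=81$ and $H\cong2^{1+4}_-$.
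\end{prop}

\begin{proof}
Let $x\in\Phi H$ be a $\{2,3\}$-element, with $2$-part $x_2$ and $3$-part $x_3$. We
claim that
\begin{equation}
\label{eq:plane}
 C_{\bar E}(x_3)\text{ is a hyperbolic plane, on which $x_2$ acts nontrivially.}
\end{equation}
Write $E=E'\circ E''$ with $E''=C_E(x_3)$. Correspondingly, write $U=U'\otimes U''$
and $x=x'\otimes x''$, where $x''$ is a $2$-element.

The $\langle x_3\rangle$-module $\operatorname{End}(U')$ is the permutation module on
$\bar E'$, so it has exactly one trivial summand. If $x'$ had no eigenvalue $\pm1$,
then every Jordan block of $x_3$ on $U'$ would have even multiplicity. The number of
trivial summands would then be divisible by $4$. So $x'$ has an eigenvalue $\pm1$,
and no element of $x''E''$ has the eigenvalue $1$. In particular $E''\ne\{\pm1\}$.

Unless $E''=D_8$, some element of $x''E''$ normalizes an elementary abelian subgroup
$L$ of $E''$ with $-1\notin L$ and $C_{E''}(L)/L\cong Q_8$ or $2^{1+4}_+$. This
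quotient has a unique regular orbit on $(U'')^L$, which is a contradiction. So
$E''=D_8$, and $x''$ interchanges its two nonzero orbits. This proves
\eqref{eq:plane}.

If $x$ exists, then \eqref{eq:plane} gives $\epsilon=(-1)^{m-1}$. So by
Lemma~\ref{lem:Abar}, $\bar A$ is not a $\{2,3\}$-group. For $m=2$ we get
$\epsilon=-$. An element of order $5$ permutes the five nonzero $E$-orbits
transitively, so $5\nmid|\bar H|$. Hence $\bar H=1$ and $H=E$.

Let $m\in\{3,4\}$. Suppose that $7$ divides $|\bar A|$. Then
$\bar A\leq(C_7{:}C_6)\times S_3$, the second factor being absent if $m=3$. There is
no invariant isotropic subspace, so $C_7$ is not central. Thus $C_7\leq\bar H$. By
\eqref{eq:plane}, every element of $\Phi H$ maps to a generator of $C_6$. So
$\bar H\leq C_7\times S_3$.

Suppose that $\pi\in\{5,17\}$ divides $|\bar A|$. The $3$-elements of $\bar A$
centralize its Sylow $\pi$-subgroup, so their fixed spaces have dimension $0$ or at
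least $4$. By \eqref{eq:plane}, the coset $\Phi H$ contains no $\{2,3\}$-element.
Hence $\bar A$ has a central element of order $\pi$ outside $\bar H$. Its centralizer
in the orthogonal group is $C_{17}$, $C_5\times A_5$, or $C_5\times O^\pm_{2m-4}(2)$.
So one of the following three cases occurs.

\emph{Case 1: $\bar H$ is trivial on a four-dimensional summand of sign $-$.} Then
$H\leq2^{1+4}_-\circ H_2$ acts on $\F_3^4\otimes U_2$, where $\dim U_2\in\{2,4\}$.
Choose a plane $\Lambda_1\subset\F_3^4$ whose stabilizer is $\{\pm1\}$. Choose a plane
$\Lambda_2\subseteq U_2$ whose pointwise stabilizer in $H_2$ is a $3'$-group. A tensor
of rank two in $\Lambda_1\otimes\Lambda_2$ is then good and has $d(\chi)\geqslant8$.

\emph{Case 2: $m=3$ and $\bar H=C_7$.} Then $N^\Pi=2^{1+4}_+$, contrary to
\eqref{eq:regular}.

\emph{Case 3: $m=4$, and $\bar H$ embeds in $D_{10}$ or in $C_7\times S_3$.} There are
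at most $272$ subgroups of order $2$ in $E$, and at most $512$ subgroups of odd prime
order in $H$. Each fixes at most $3^8$ vectors. An involution $\bar y\in\bar H$ has at
most $2|C_{\bar E}(\bar y)|$ involutory lifts. The square of the trace of a lift is $0$
or $|C_{\bar E}(\bar y)|$. Either $\bar H$ has at most three involutions, with
$|C_{\bar E}(\bar y)|=128$, or it has at most five, with $|C_{\bar E}(\bar y)|=16$. So
the number of vectors with nontrivial stabilizer is at most
\[
 (272+512+768)\,3^8+160\cdot3^{10}<3^{16}.
\]
Thus $H$ has a regular orbit, a final contradiction.
\end{proof}

Sections~\ref{sec:translations}, \ref{sec:imprimitive} and~\ref{sec:primitive}
together prove Proposition~\ref{prop:induct}.

\section{Degree \texorpdfstring{$81$}{81}: normal forms, M\"obius equivalence and class counts}
\label{sec:81}

Let $p=2$ and $b\in\bar k$. We use $B,M,S,T$ with $\delta=1$, and consider
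\[
 W_b:\ y^2+y=x^5+bx^3,\qquad
 L(x):=x^{16}+b^4x^8+b^2x^2+x.
\]
These curves and their automorphisms are well known \cite{GV}. Replacing $x$ by
$x+\gamma$, and $y$ by $y$ plus a suitable quadratic polynomial in $x$, adds
$L(\gamma)^{1/4}x$ to the right side. So the translation by $\gamma$ lifts to $W_b$
exactly when $L(\gamma)=0$. The lifts are
\[
 (x,y)\longmapsto
 \bigl(x+\gamma,\ y+\gamma^{1/2}x^2+(\gamma^4+b\gamma^2)x+\text{constant}\bigr).
\]
They form a group $H_b$ of order $32$ that fixes $\infty$, and $L(x)$ is a coordinate
on $W_b/H_b$.

A lift has trivial square exactly when $\gamma B(\gamma)=0$. Since
$L=xB(x^5B+1)$, the squaring form on $\F_2^4$ has exactly five nontrivial zeros. Hence
$H_b\cong2^{1+4}_-$.

Embed $W_b$ in its Jacobian $\mathcal J$ by $P\mapsto[P-\infty]$, and put
$Z_b:=[3]^{-1}(W_b)$. This is the maximal unramified abelian cover of $W_b$ of exponent
$3$. The group $\mathcal J[3]\rtimes H_b$ acts on it. The centre of $H_b$ acts as $-1$
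on $\mathcal J[3]\cong\F_3^4$, so this module is faithful and irreducible.

\begin{prop}
\label{prop:formula}
In suitable coordinates, the map $Z_b/H_b\to W_b/H_b$ is $\mathcal K_{b,1}$.
\end{prop}

\begin{proof}
Write the generic point of $Z_b$ as $[P_1+P_2-2\infty]$, and its triple as
$[P-\infty]$. The function $s:=x(P_1)+x(P_2)$ is $H_b$-invariant. Let $P'$ be the
hyperelliptic conjugate of $P$. There is a function with divisor
$3P_1+3P_2+P'-7\infty$, and it has the form $(x+\gamma)y+(\text{cubic})$.

Translate $x$ by $\gamma$. The curve becomes $y^2+y=x^5+bx^3+\kappa x$, with
$\kappa^4=L(\gamma)$. The function becomes $xy+A(x)$, where
$A=\sum_{i\leqslant3}A_ix^i$. In the new coordinate put $v:=x(P_1)x(P_2)$ and
$w:=x(P)$. Taking norms gives
\[
 x^2(x^5+bx^3+\kappa x)+A^2+xA=(x^2+sx+v)^3(x+w).
\]
Evaluate $B,M,S,T$ at $s$. Comparing coefficients gives
\[
\begin{aligned}
 v+sw&=M,&\qquad A_0&=v^2M,&\qquad A_0^2&=v^3w,\\
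 \kappa+A_2&=s^2M+v^2,& A_3^2&=s+w,& A_2^2+A_3&=vw+s^2(s+w).
\end{aligned}
\]
The target coordinate is $L(w)+\kappa^4$.

If $v=0$, then $x$ divides $xy+A$. This forces $P\in\{P_1,P_2\}$ and $w=0$. Then $M=0$,
and the target coordinate would be constant. So $v\ne0$, and the first row gives
$w=vM^2$ and $vB=M$. That is, $v=S$ and $w=s+T$. The second row now gives
\[
 \kappa^4=T+S^2w^2+s^4T^2+s^8M^4+S^8.
\]
Adding $L(w)=L(s)+L(T)$, we obtain
\[
 L(w)+\kappa^4=s+(bs+MT+Sw)^2+(S^2+bT^2+T^4)^4=\mathcal K_{b,1}(s).
\]

The function $T$ has a simple pole at each root of $B$, and $bX+MT$ vanishes at
infinity. So $\mathcal K_{b,1}$ has five poles of order $16$ and a simple pole at
infinity. Its degree is therefore $81$, which is the degree of the cover. Hence $s$
generates the function field of $Z_b/H_b$.
\end{proof}

Definition \eqref{eq:K} is homogeneous:
\begin{equation}
\label{eq:homog}
 \mathcal K_{\lambda^2b,\lambda^5\delta}(\lambda X)=\lambda\,\mathcal K_{b,\delta}(X).
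\end{equation}
Moreover $\mathcal K_{b,\delta}'=1$. So $\infty$ is the only branch point, and its only
unramified preimage is $\infty$.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $H=1$, so that $Z=\PP^1$. Then $r\leqslant2$ unless $\ell=p$. If $\ell=p$,
then $V$ has a unique fixed point on $Z$, and (B) holds.

For $H\ne1$, apply Proposition~\ref{prop:induct}. Case (a) gives (B), by
Proposition~\ref{prop:wild}. In case (b), either (C) holds, or $Z$ is a tame cyclic
cover of $W=\PP^1$ with two branch points and (A) holds. In case (c) with
$r\leqslant2$, use Proposition~\ref{prop:rank-two}.

There remains $n=81$ and $H\cong2^{1+4}_-$. The quotient of $W$ by each noncentral
involution has genus $1$. Its cohomology is exhausted by one copy of the faithful
irreducible character. Every linear character of $H$ is trivial on some noncentral
involution, so no linear character occurs in $H^1(W)$. Thus $g(W)=2$, and $C_2^4$ acts
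faithfully on $W/Z(H)=\PP^1$.

This forces $p=2$, with $C_2^4$ acting by translations. The hyperelliptic map has at
most three branch points, so it is branched only at $\infty$. Hence
$(W,H)\cong(W_b,H_b)$ for some $b\in\bar k$. Since $U=H^1(W,\F_3)$, we have $Z\cong Z_b$.
All complements to $V$ in $G$ are conjugate, so $f\sim_{\bar k}\mathcal K_{b,1}$.

The branch point of $f$ and its unramified preimage are $k$-rational. Move both to
$\infty$. Then translate over $k$ so that the five finite poles sum to zero. By
\eqref{eq:homog}, $f=u\mathcal K_{b',\delta'}+u'$ with $b',\delta',u,u'\in\bar k$. The
denominator of $f$ shows that $b',\delta'\in k$, and then $u,u'\in k$. So (D) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:81}]
Part (1) follows from Proposition~\ref{prop:formula}, from \eqref{eq:homog}, and from the
irreducibility of $\mathcal J[3]$.

For (2), the inertia group at the origin of $\mathcal J$ is the point stabilizer $H$. So
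the $H$-orbits on $V$ correspond to the poles of $\mathcal K_{b,\delta}$, compatibly with
Frobenius. The nonzero orbits correspond to the roots of $B$. Cohen's criterion gives the
assertion.

For (3), an equivalence is affine on both sides, and it carries the roots of one quintic
to those of the other. Both sets of roots sum to zero, so on the source it is a scaling.
This gives necessity, and \eqref{eq:homog} gives sufficiency.

For (4), the exceptional classes with $b=0$ correspond to the nontrivial elements of
$k^\times/(k^\times)^5$. There are four if $q\equiv1\pmod5$, and none otherwise. A class
with $b\ne0$ has a unique member with $b=1$. By Bluher \cite[Theorem~5.6]{Bluher}, the
number of $\delta\in k^\times$ for which $X^5+X+\delta$ has no root in $k$ is $(q+1)/3$,
$2(q+1)/5$ or $2(q-1)/5$, according as $q\equiv\pm2$, $-1$ or $1\pmod5$. Adding the two
contributions gives the table.
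\end{proof}

\end{document}
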